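\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\barm}{\overline{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[C-projective compactness without boundary hypotheses]
{C-projective compactness without boundary hypotheses;\\
normal forms and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a normal form for all quasi--K\"ahler metrics, of any
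signature, whose almost c--projective structure extends smoothly to a
boundary at infinity. This removes the assumptions on the Levi form
and the Nijenhuis tensor from the characterizations of c--projective
compactness due to \v Cap and Gover. In general, the constant in their
asymptotic form has to be replaced by a CR function, and every CR
function with nowhere vanishing real part occurs. For a compact
boundary we also remove their assumption on the scalar curvature,
provided that the volume density blows up at most polynomially and
that either the metric is definite or the Nijenhuis tensor is
asymptotically tangential. Examples show that none of these
conditions can be omitted. In particular, there is a complete almost
K\"ahler metric on the interior of a compact four--manifold which is
nowhere c--projectively compact, although its almost c--projective
structure is smooth up to the boundary.
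\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $\barm$ be a smooth manifold of dimension $2m\geq4$ with boundary
$\partial M$ and interior $M$, and let $g$ be a quasi--K\"ahler metric
for an almost complex structure $J$ on $M$. The canonical connection
$\nabla$ of $g$ may be singular along $\partial M$ while its almost
c--projective structure is smooth there. \v Cap and Gover \cite{CG}
call $g$ \emph{c--projectively compact} if this happens in one
specific way, namely if the modification $\nabla+\frac{d\rho}{2\rho}$
by a defining function $\rho$ is smooth up to the boundary.

The main result of \cite{CG} describes this property in two ways. It
assumes that $\partial M$ is Levi non--degenerate and that the
Nijenhuis tensor $\N$ is \emph{tangential}, i.e.\ has values in
$T\partial M$ along the boundary. First, c--projective compactness is
then equivalent to an asymptotic form
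\begin{equation}\label{CGform}
g=C\,\frac{d\rho^2+\theta^2}{\rho^2}+\frac h\rho,
\qquad \theta=-d\rho\circ J,
\end{equation}
with a constant $C$ and a smooth $h$ subject to a boundary condition.
Second, if the almost c--projective structure extends but $\nabla$
does not, it is equivalent to non--vanishing of the boundary value of
the scalar curvature $S$ of $\nabla$. Later, Flood and Gover \cite{FG}
described the degeneracy loci of solutions of the metrizability
equation, again assuming that $S$ is nowhere zero.

In this article we determine what happens without assumptions on the
Levi form, on $\N$, or on $S$. The emphasis is on non--integrable
$J$. There one cannot use the overdetermined equation that the volume
density of a K\"ahler metric satisfies by \cite[Proposition
4.10]{CEMN}, and new types of boundary behavior occur.

Theorem \ref{normal} gives a normal form which is necessary and
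sufficient for the almost c--projective structure to extend when
$\nabla$ does not. From this we deduce in Theorem \ref{Z} that
c--projective compactness fails precisely at the boundary zeros of
$S$. These form a union of almost complex hypersurfaces, and at all
other boundary points the Levi form is automatically non--degenerate.
Theorem \ref{asymp} is the general form of the first
characterization. It says that $g$ is c--projectively compact if and
only if $J$ extends with non--degenerate boundary and the fundamental
form is locally given by
$$
\om=-2\,d\Im(F\,\partial\log\rho)+\text{smooth},
$$
where $F|_{\partial M}$ is a CR function with nowhere vanishing real
part. Along the boundary $\Re F=-m(m+1)/S$. The metrics treated in
\cite{CG} are exactly those for which $F|_{\partial M}$ is locally
constant, and all other such CR functions occur as well.

It is natural to ask whether on a compact manifold the condition on
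$S$ is redundant. Our main global result, Theorem \ref{rigid}, shows
that it is, if the volume density blows up at most polynomially and
either $g$ is definite or $\N$ is tangential. The examples in Section
\ref{5} show that each hypothesis is needed. In particular, by Theorem
\ref{flatex} the unrestricted answer is negative, even for complete
Riemannian metrics with $\N$ vanishing to infinite order along the
boundary. Our counterexamples with compact boundary have dimension
four. We do not know whether the growth condition can be dropped for
$m\geq3$.

We use from \cite{CG} the extension of the solution of the
metrizability equation determined by $g$. The prolongation in Lemma
\ref{rank} is modeled on the one of that equation in \cite{CEMN}, and
the induction in Section \ref{4.3} is in the spirit of Ueda's theory
\cite{Ueda}.

\section{Extension of the almost c--projective structure}\label{2}

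\subsection{Conventions}\label{2.1}
We put $n=m-1$, and ``smooth'' always means smooth up to the boundary.
We write $\om=g(J\cdot,\cdot)$ and $d^cf=-df\circ J$. A Hermitian
metric is quasi--K\"ahler if $d\om$ has type $(3,0)+(0,3)$, which
implies $d\om^n=0$. Equivalently, there is a connection $\nabla$ with
torsion of type $(0,2)$ which preserves $g$ and $J$, see
\cite[Section 2.5]{CG} and \cite[Proposition 4.1]{CEMN}. This is the
\emph{canonical connection}. For vector fields $\xi,\eta$ of type
$(1,0)$, it satisfies $\nabla_{\bar\xi}\eta=[\bar\xi,\eta]^{1,0}$. Its
c--projective modification $\hat\nabla=\nabla+\Upsilon$ by a real
one--form is given by
$$
\hat\nabla_\xi\eta=\nabla_\xi\eta+2\Upsilon(\xi)\eta+2\Upsilon(\eta)\xi,
\qquad \hat\nabla_{\bar\xi}\eta=\nabla_{\bar\xi}\eta .
$$
From now on $g$ denotes a quasi--K\"ahler metric of any signature on
$(M,J)$. Its almost c--projective structure \emph{extends} if $J$ and,
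locally, some modification of $\nabla$ are smooth on $\barm$.

\begin{definition}
The metric $g$ is \emph{weakly c--projectively compact} if its almost
c--projective structure extends, but $\nabla$ does not extend smoothly
to a neighborhood of any boundary point.
\end{definition}

This is the setting of \cite[Section 4.3]{CG} without the condition on
$S$. It includes all c--projectively compact metrics. For a complete
Riemannian metric the second requirement is automatic, since an
extension of $\nabla$ would extend $g$ by parallel transport.

\subsection{The volume function}\label{2.2}
Given a smooth positive density $v$ on $\barm$, define $u>0$ on $M$ by
$\vol_g=u^{-m-1}v$. We call $u$ a \emph{volume function}; it is unique
up to a smooth positive factor. The modification of $\nabla$ which
preserves $v$ is $D=\nabla+\frac{du}{2u}$. So for smooth $J$, the
almost c--projective structure extends if and only if $D$ is smooth.

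Suppose that $g$ is weakly c--projectively compact. By
\cite[Section 4.1]{CG}, the tensor $\sigma=u^{-1}g^{-1}$ and the
function $S$ are smooth on $\barm$. Up to a locally constant factor,
$u$ is the Hermitian determinant of $\sigma$ with respect to $v$, so
it is smooth too. It vanishes on $\partial M$, since otherwise
$\nabla$ would extend near some boundary point. For $(1,0)$--forms
$\alpha,\beta$, the definition of $D$ gives
\begin{equation}\label{met}
(D\sigma)(\alpha,\bar\beta)=\overline{\beta(\mu)}\,\alpha+
\alpha(\mu)\,\bar\beta,\qquad
\sigma(\alpha,\bar\partial u)=u\,\alpha(\mu).
\end{equation}
Here the second equation defines the $(1,0)$--vector field $\mu$ on
$M$, and the first shows that $\mu$ is smooth on $\barm$.

\begin{lemma}\label{rank}
If $g$ is weakly c--projectively compact, then at each boundary point
the kernel of $\sigma$ on $(1,0)$--forms is spanned by $\partial\rho$.
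\end{lemma}
\begin{proof}
By \eqref{met}, the vector field $\xi=\Re\sigma(\alpha,\cdot)$
satisfies $\xi u=u\Re\alpha(\mu)$. Thus $u$ vanishes along any
integral curve of $\pm\xi$ which starts in $\partial M$, so $\xi$ is
tangent to $\partial M$. Since $\alpha$ is arbitrary,
$\partial\rho\in\ker\sigma$ along $\partial M$.

Suppose that the kernel at $x\in\partial M$ has dimension at least
two. Near $x$, choose a smooth subbundle complementary to this kernel,
and let $\alpha^1,\alpha^2,\dots$ be a frame of its
$\sigma$--orthogonal complement with $\alpha^1=\partial\rho$ along
$\partial M$. Put $s^{ij}=\sigma(\alpha^i,\bar\alpha^j)$ and
$\lambda^i=\alpha^i(\mu)$. We write $L(\cdots)$ for expressions that
are real linear in the indicated functions, with smooth coefficients.
By orthogonality and \eqref{met},
\begin{equation}\label{schur}
ds^{ij}=\bar\lambda^j\alpha^i+\lambda^i\bar\alpha^j+L(s).
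\end{equation}
Hence $d\bar\lambda^j\wedge\alpha^i+d\lambda^i\wedge\bar\alpha^j
=L(s,\lambda)$. If one--forms $\ell^i$ satisfy
$\bar\ell^j\wedge\alpha^i+\ell^i\wedge\bar\alpha^j=0$ for all $i,j$,
then $\ell^i$ lies in the span of $\alpha^i$ and $\bar\alpha^j$ for
every $j$. As there are at least two indices, it follows that
$\ell^i=\nu\alpha^i$ for a single real $\nu$. So this linear system
has constant rank, and there is a smooth real function $\nu$ with
$d\lambda^i=\nu\alpha^i+L(s,\lambda)$. Differentiating again gives
$d\nu\wedge\alpha^i=L(s,\lambda,\nu)$ for all $i$, and hence
$d\nu=L(s,\lambda,\nu)$.

Along $\partial M$ we have $s^{1j}=0$, and for $j\geq2$ the forms
$\alpha^1$ and $\bar\alpha^j$ are independent on $T\partial M$. So
\eqref{schur} gives $\lambda=L(s)$ on $\partial M$. At $x$ we now get
successively $s=0$, $\lambda=0$, $ds=0$, $d\lambda|_{T_x\partial M}=0$
and $\nu=0$. Since $(s,\lambda,\nu)$ satisfies a linear ODE along each
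curve, $s$ vanishes near $x$. This contradicts non--degeneracy of
$\sigma$ on $M$.
\end{proof}

\subsection{Structure equations}\label{2.3}
Suppose that $J$ is smooth and that near a boundary point
\begin{equation}\label{form}
\pm g=\frac{|\theta^0|^2}{u^2}+\frac1u\sum_{\alpha=1}^n
\ep_\alpha|\theta^\alpha|^2,\qquad \ep_\alpha=\pm1 .
\end{equation}
Here $\theta^0,\dots,\theta^n$ is a smooth $(1,0)$--coframe, and $u$
is a smooth function which is positive on $M$ and zero on
$\partial M$. Then $u$ is a volume function. Since $g$ and $-g$ have
the same canonical connection, we always take the upper sign.

Let $e_0,\dots,e_n$ be the dual frame and let $H\subset T\barm$ be the
kernel of $\theta^0$. We identify forms on $H$ with \emph{horizontal}
forms, i.e.\ those annihilated by $e_0$ and $\bar e_0$. Put
$d_Hf=df|_H$, $\partial_Hf=(d_Hf)^{1,0}$ and
$\om_H=\frac i2\sum\ep_\alpha\theta^\alpha\wedge\bar\theta^\alpha$.
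Define a function $s$ and horizontal forms $p,q,\Lambda$ by
\begin{equation}\label{dtheta}
d\theta^0=-p\wedge\theta^0+q\wedge\bar\theta^0+
s\,\theta^0\wedge\bar\theta^0+\Lambda,
\end{equation}
and put $\kappa=\Re p$ and $\lambda=\bar e_0u$. Then
\begin{align*}
u^2d\om={}&-i\big(\tfrac{d_Hu}u+\kappa\big)\wedge\theta^0\wedge\bar\theta^0
+2\Re\big((\tfrac i2\Lambda-\lambda\om_H)\wedge\bar\theta^0\big)\\
&-d_Hu\wedge\om_H+u\,d\om_H .
\end{align*}
The parts of type $(2,1)$ and $(1,2)$ vanish. So, modulo smooth
multiples of $u$, we obtain
\begin{equation}\label{qk}
\begin{gathered}
\tfrac1ud_Hu\equiv-\kappa,\qquad \Lambda^{1,1}\equiv-2i\lambda\om_H,
\qquad \Lambda^{2,0}\equiv0,\\
(d\om_H|_H+\kappa\wedge\om_H)^{2,1}\equiv0 .
\end{gathered}
\end{equation}

\subsection{The normal form}\label{2.4}
Only one further condition is needed for the almost c--projective
structure to extend.

\begin{thm}\label{normal}
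A quasi--K\"ahler metric $g$ is weakly c--projectively compact if and
only if $J$ is smooth on $\barm$ and, near each boundary point, $g$
has the form \eqref{form} with $u^{-1}q^{1,0}$ smooth. In that case
$u^{-1}q^{1,0}$ is smooth for every representation \eqref{form}.
\end{thm}
\begin{proof}
Let $g$ be weakly c--projectively compact. By Lemma \ref{rank},
$\sigma$ is non--degenerate near $\partial M$ on any smooth complement
to $\mathbb C\partial\rho$. Take an orthonormal frame $\theta^\alpha$
of such a complement and a frame $\theta^0$ of the orthogonal line
bundle. Computing the determinant shows that
$\sigma(\theta^0,\bar\theta^0)/u$ is smooth and nowhere zero. After
rescaling the coframe we obtain \eqref{form}.

Now assume only \eqref{form}. The parallel density $\vol_g$ is
unbounded near each boundary point, so $\nabla$ does not extend. It
remains to show that $D$ is smooth if and only if $u^{-1}q^{1,0}$ is.
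The derivatives $D_{\bar e_a}e_b=[\bar e_a,e_b]^{1,0}$ are smooth.
Write $D_{e_a}e_b=\sum\Gamma^c_{ab}e_c$, and put $w_0=u^{-2}$ and
$w_\alpha=\ep_\alpha u^{-1}$. Differentiating $g(e_b,\bar e_c)$ along
$e_a$ gives
$$
\Gamma^c_{ab}=\delta^c_b\,e_a\log|uw_b|+\delta^c_a\,e_b\log u+
\frac{w_b}{w_c}\,d\bar\theta^b(e_a,\bar e_c).
$$
By \eqref{qk}, $e_\alpha\log u$ is smooth for $\alpha\geq1$. So
$\Gamma^c_{ab}$ is smooth if $b\geq1$ or $b=c=0$. The remaining
coefficients are given by
$$
u\Gamma^\gamma_{\alpha0}=\delta^\gamma_\alpha\bar\lambda+
\ep_\gamma\bar\Lambda(e_\alpha,\bar e_\gamma),\qquad
u\Gamma^\gamma_{00}=-\ep_\gamma\overline{q(e_\gamma)}.
$$
The first expression is a smooth multiple of $u$ by \eqref{qk}, and
the result follows.
\end{proof}

For weakly c--projectively compact $g$, this construction produces
$u$, $\theta^0$ and $\om_H$ on a neighborhood of a whole boundary
component. We write $\theta^0=r+i\vt$ and choose the phase in such a
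way that $r$ is a positive multiple of $d\rho$ along $\partial M$.
Then along $\partial M$ the function $\lambda$ is real,
$du=2\lambda r$, and $H$ is the CR subbundle. We remain free to
multiply $u$, $\theta^0$ and $\om_H$ by the same smooth positive
function, which we call a \emph{rescaling}.

\section{C--projectively compact metrics}\label{3}

\subsection{The exceptional set}\label{3.1}
For weakly c--projectively compact $g$, we put
$Z=\{x\in\partial M:\lambda(x)=0\}$.

\begin{thm}\label{Z}
Let $g$ be weakly c--projectively compact.

(1) The almost CR structure on $\partial M$ is partially integrable,
and $S=-4m(m+1)\lambda^2$ on $\partial M$. The Nijenhuis tensor is
tangential if and only if $q=0$ on $\partial M$.

(2) For $x\in\partial M$, each of the following is equivalent to
$x\notin Z$:
\begin{itemize}
\item $g$ is c--projectively compact near $x$;
\item $S(x)\neq0$;
\item the Levi form at $x$ is non--degenerate;
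\item the Levi form at $x$ is non--zero;
\item no almost complex hypersurface in $\partial M$ passes through $x$.
\end{itemize}

(3) The orbit of a point of $Z$ under the flows of sections of $H$ is
an integral manifold of $H$ contained in $Z$. The order of vanishing
of $u$ is constant along it.
\end{thm}
\begin{proof}
(1) Since $r$ pulls back to zero on $\partial M$, we have
$\Re\Lambda=0$ there. So \eqref{qk} gives $\Lambda=-2i\lambda\om_H$ on
$\partial M$, and the Levi form $d\vt|_H=-2\lambda\om_H$ is Hermitian.
The values of $\N$ span a complex subspace. Thus $\N$ is tangential if
and only if $\theta^0\circ\N$, or equivalently $(d\theta^0)^{0,2}$,
vanishes on $\partial M$. There
$(d\theta^0)^{0,2}=q\wedge\bar\theta^0$.

By \cite[Sections 3.1 and 4.1]{CG}, the Schouten tensors of $\nabla$
and $D$ satisfy $S=2(m+1)\tr_g\mathsf P$ and, with
$\Upsilon=\frac{du}{2u}$,
$$
\mathsf P=\mathsf P^D+D\Upsilon+\Upsilon\otimes\Upsilon-
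(\Upsilon\circ J)\otimes(\Upsilon\circ J).
$$
Hence $\tr_g\mathsf P=u\langle\sigma,\mathsf P^D\rangle+
\frac12\langle\sigma,Ddu\rangle-\frac1{2u^2}|du|_g^2$. By \eqref{qk},
on $\partial M$ we have $u^{-2}|du|_g^2=4\lambda^2$ and
$$
\langle\sigma,Ddu\rangle=-4\textstyle\sum_\alpha\ep_\alpha
\Re\big([\bar e_\alpha,e_\alpha]^{1,0}u\big)=-4n\lambda^2 .
$$
This gives the formula for $S$.

(3) Since $d_H\log u$ is smooth, the flow of a section of $H$
multiplies $u$ by a smooth positive function. So it preserves the
order of vanishing of $u$, and in particular $Z$. By the orbit theorem
\cite{Sus}, each orbit is an immersed submanifold whose tangent spaces
contain $H$. An orbit in $Z$ cannot be open in $\partial M$, since
then $H$ would be integrable on it and it would split into leaves. So
it is an integral manifold of $H$.

(2) If $\lambda(x)\neq0$, then $u$ is a defining function near $x$,
and $D$ is the required modification. Conversely, if
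$\nabla+\frac{d\rho}{2\rho}$ is smooth then so is $d\log(u/\rho)$, and
hence $u$ is a defining function. The other equivalences follow from
(1) and (3), since the Levi form vanishes along any integral manifold
of $H$.
\end{proof}

\subsection{The general asymptotic form}\label{3.2}
Recall that a CR function is a complex function on $\partial M$ which
is annihilated by the $(0,1)$--vectors in the CR subbundle.

\begin{thm}\label{asymp}
A quasi--K\"ahler metric $g$ is c--projectively compact if and only if
$J$ is smooth on $\barm$, $\partial M$ is Levi non--degenerate, and
near each boundary point there is a smooth complex function $F$ such
that
\begin{itemize}
\item $\om+2\,d\Im(F\,\partial\log\rho)$ is smooth;
\item $F|_{\partial M}$ is a CR function with nowhere vanishing real part.
\end{itemize}
In that case $\Re F=-m(m+1)/S$ on $\partial M$, so the boundary value
of $1/S$ is CR pluriharmonic. It is locally constant if and only if
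$\N$ is tangential.
\end{thm}
\begin{proof}
For $F=C+iC^*$ and $\theta=d^c\rho$ we have
\begin{equation}\label{sing}
-2\,d\Im(F\,\partial\log\rho)=-d\big(\tfrac{C\theta}\rho\big)+
\tfrac{d\rho}\rho\wedge dC^* .
\end{equation}
The class of this form modulo smooth forms determines $C$ on
$\partial M$, and then $dC^*$ on $T\partial M$. So it determines
$F|_{\partial M}$ up to an imaginary constant.

Each side of the asserted equivalence implies that $g$ locally has the
form \eqref{CGform}, where now $C$ is a nowhere vanishing function and
$h$ is smooth and non--degenerate on the CR subbundle. For one side
this follows from \eqref{sing}. For the other, it follows from
\eqref{form} with $u=\rho$, since $\theta^0$ is a multiple of
$\partial\rho$ along $\partial M$. So we assume this form, without
loss of generality with $C>0$. We show that there is an $F$ with
$\Re F=C$ on $\partial M$ which has the first property, and that $g$
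is c--projectively compact if and only if $F|_{\partial M}$ is CR.

Split $T\barm$ into $H=\ker\partial\rho$ and its $h$--orthogonal
complement. After changing $C$ by a multiple of $\rho$, we get
\eqref{form} with $u=\rho$ and $\theta^0=\sqrt C(d\rho+i\theta)$. Thus
$$
\om=-d\big(\tfrac{C\theta}\rho\big)+\tfrac1\rho\chi,\qquad
\chi=\om_H+d(C\theta).
$$
A real form $\psi$ of type $(3,0)+(0,3)$ with $d\rho\wedge\psi=0$
vanishes, because $\bar\partial\rho\wedge\psi^{3,0}=0$. Applying this
to the boundary value of $\rho^2d\om$, we get $d\rho\wedge\chi=0$ on
$\partial M$. Hence $\chi=d\rho\wedge\eta$ modulo $\rho$ for a smooth
real one--form $\eta$. Applying it to the boundary value of
$\rho\,d\om$, we next get $d\rho\wedge d\eta=0$ on $\partial M$. So
locally $\eta=dC^*$ on $T\partial M$, and $\om$ agrees with
\eqref{sing} up to a smooth form.

Along $\partial M$ we now have
$C\,d\theta=-dC\wedge\theta-\om_H+d\rho\wedge dC^*$. Moreover
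$\lambda=d\rho(\bar e_0)=1/(2\sqrt C)$ and
$\theta(\bar e_0)=i\lambda$. For $\xi\in H|_{\partial M}$ this gives
$$
q(\xi)=i\sqrt C\,d\theta(\xi,\bar e_0)=\frac{\xi\bar F}{2C}.
$$
Since $u=\rho$, Theorem \ref{normal} shows that $g$ is
c--projectively compact if and only if $q^{1,0}=0$ on $\partial M$,
i.e.\ if and only if $F|_{\partial M}$ is CR. The last claims follow
from Theorem \ref{Z}(1). Indeed, for a CR function $d_HF=0$ is
equivalent to $d_HC=0$, and $H$ is bracket generating on $\partial M$.
\end{proof}

\section{Compact boundaries}\label{4}

\subsection{Rigidity}\label{4.1}
We say that a weakly c--projectively compact metric has \emph{finite
order} if $u$ has no zero of infinite order. This holds if
$\rho^N\vol_g$ is locally bounded for some $N$, and also if $u$ is
real analytic.

\begin{thm}\label{rigid}
Let $\partial M$ be compact and let $g$ be a weakly c--projectively
compact quasi--K\"ahler metric of finite order. If $g$ is definite or
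$\N$ is tangential, then $g$ is c--projectively compact. In
particular, $\partial M$ is Levi non--degenerate and $S$ is nowhere
zero on $\partial M$.
\end{thm}

Since $\rho^{m+1}\vol_g$ is smooth for c--projectively compact $g$,
this has the following consequence.

\begin{cor}
A complete Riemannian quasi--K\"ahler metric on the interior of a
compact manifold is c--projectively compact if and only if its almost
c--projective structure extends and $\rho^N\vol_g$ is bounded for
some $N$.
\end{cor}

The proof of Theorem \ref{rigid} occupies the rest of this section.
Suppose that $Z$ meets a component $\Sigma$ of $\partial M$. We call
the orbits from Theorem \ref{Z}(3) \emph{leaves}, and choose a minimal
non--empty compact union of leaves $K\subset Z\cap\Sigma$. Every leaf
in $K$ is dense in $K$. Hence Hopf's maximum principle, applied on a
leaf through a maximum point, gives:

\smallskip
\noindent (MP) \emph{A smooth real function on $\Sigma$ which
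satisfies $i\partial\bar\partial f\geq0$ on the leaves of $K$ is
constant on $K$.}
\smallskip

\noindent In particular, a complex function with
$\partial\bar\partial f=0$ on these leaves is constant on $K$. By
semicontinuity, $u$ has the same order $k$ at all points of $K$, and
$2\leq k<\infty$. Its Taylor polynomial $U$ of degree $k$ at a point
of $K$ is a polynomial on $T\barm/H$. It is divisible by $r$, since
$u$ vanishes on $\Sigma$.

\subsection{The first order behavior along a minimal set}\label{4.2}

\begin{prop}\label{first}
After a rescaling, $p=q=0$ on $K$.
\end{prop}
\begin{proof}
Write $p=\kappa+i\psi$ and $q=q_1+iq_2$. Modulo $r\wedge\vt$, equation
\eqref{dtheta} reads
\begin{equation}\label{real}
\begin{aligned}
dr&=(q_1-\kappa)\wedge r+(\psi+q_2)\wedge\vt+\Re\Lambda,\\
d\vt&=-(\kappa+q_1)\wedge\vt+(q_2-\psi)\wedge r+\Im\Lambda .
\end{aligned}
\end{equation}
On $\Sigma$ we have $\psi=-q_2$, since $r$ pulls back to zero, and
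$q_2=q_1\circ J$, since $q^{1,0}=0$. On $K$ we also have $\Lambda=0$.

Write $U=\sum_{j}c_jr^j\vt^{k-j}$. For a section $\xi$ of $H$,
\eqref{qk} gives $\mathcal L_\xi U=-\kappa(\xi)U$ on $K$. By
\eqref{real} this means
\begin{equation}\label{coeff}
d_Hc_j+\big((2j-k)q_1-(k-1)\kappa\big)c_j+2(k-j+1)c_{j-1}q_2=0 .
\end{equation}
Let $a$ be the least index for which $c_a$ is not identically zero on
$K$. By \eqref{coeff} and minimality, $c_a$ has no zeros on $K$. A
rescaling by $e^f$ multiplies it by $e^{(1-k)f}$, so we can arrange
that $|c_a|=1$. Then
$$
\kappa=\tfrac{2a-k}{k-1}\,q_1\quad\text{on }K,
$$
and it remains to prove that $q=0$ on $K$. For tangential $\N$ this
is Theorem \ref{Z}(1), so let $g$ be positive definite.

Put $R=e_0+\bar e_0$. By \eqref{qk},
$(\Im\Lambda)^{1,1}\equiv-(Ru)\om_H$ modulo $u$. We evaluate
$dd\vt=0$ at a point of $K$ on $R$ and two vectors in $H$. By
\eqref{real}, this gives
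$2dq_2+4q_1\wedge q_2+\mathcal L_R\Im\Lambda=0$ on $H$. Since $u\geq0$
and $du=0$ on $K$, we have $RRu\geq0$ there. So on the leaves of $K$
\begin{equation}\label{pos}
(dq_2)^{1,1}=2q_2\wedge q_1+\tfrac12(RRu)\,\om_H\geq2q_2\wedge q_1\geq0 .
\end{equation}

Suppose first that $a<k$, and put $t=c_{a+1}/((k-a)c_a)$. Then
\eqref{coeff} gives $dt=-2(tq_1+q_2)$ on the leaves. Hence
$d^ct=2(tq_2-q_1)$ and
$$
2q_2=\tfrac12d^c\log(1+t^2)-d\arctan t .
$$
By \eqref{pos} and (MP), $t^2$ is constant on $K$. Thus $q_2=0$, and
so $q=0$.

Now suppose that $a=k$, so that $\kappa$ is a positive multiple of
$q_1$. Choose a Riemannian metric on $\Sigma$ with $|\vt|=1$, and let
$\delta$ be the distance to $K$. Wherever this Lipschitz function is
differentiable, we have
\begin{equation}\label{dist}
d_H\delta=-\delta\,(\kappa+q_1)+O(\delta^2).
\end{equation}
To see this, move a shortest segment from the given point to $K$ by
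the flow of a section $\xi$ of $H$. It continues to end on $K$, so its
length bounds $\delta$ from above, with equality at time zero. Thus
$\xi\delta$ is the derivative of this length. The segment meets $K$
orthogonally to $H$, and there
$\mathcal L_\xi\vt=-(\kappa+q_1)(\xi)\vt$ on $T\Sigma$. This gives
\eqref{dist}.

Let $\Omega=\om_H^{n-1}\wedge\vt$ on $\Sigma$. At points of $K$,
\eqref{qk} and \eqref{real} give
$d\Omega=-\big((n-1)\kappa+\kappa+q_1\big)\wedge\Omega$. Relations
between smooth forms that hold on $K$ hold on $\Sigma$ up to
$O(\delta)$. So, up to terms bounded uniformly in $\varepsilon>0$,
$$
d\Big(\frac{q_2\wedge\Omega}{\delta+\varepsilon}\Big)=
\frac1{\delta+\varepsilon}\Big(dq_2+(n-1)q_2\wedge\kappa+
\frac{\varepsilon}{\delta+\varepsilon}\,q_2\wedge(\kappa+q_1)\Big)
\wedge\Omega .
$$
Orient $\Sigma$ by $\om_H\wedge\Omega$. By Stokes' theorem and
\eqref{pos}, the integrals
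$\int_\Sigma(\delta+\varepsilon)^{-1}q_2\wedge q_1\wedge\Omega$ stay
bounded as $\varepsilon\to0$. Their integrands are non--negative, and
$K$ contains a piece of hypersurface through each of its points. Hence
$1/\delta$ is not integrable near any point of $K$, and $q=0$ on $K$.
\end{proof}

\subsection{Higher order terms}\label{4.3}
We need one algebraic fact. Here $x=\frac12(z+\bar z)$.

\begin{lemma}\label{alg}
Let $U\neq0$ be a real homogeneous polynomial of degree $k$ in
$z,\bar z$ which is divisible by $x$, and let $1\leq l<k$. Let $W$ be
a complex vector space, $c\in W$, and $Y$ a $W$--valued homogeneous
polynomial of degree $l$ such that
$(cz^l/U^2)_z+(Y/U^2)_{\bar z}=0$. Then
$$
Y=-c\,z^{l-1}\big(z-\tfrac{2l}{2k-1}x\big),
$$
and if $c\neq0$ then $U$ is a constant multiple of $x^k$.
\end{lemma}
\begin{proof}
Applying linear functionals, we may assume $W=\mathbb C$. The form
$U^{-2}(cz^ld\bar z-Y\,dz)$ is closed and homogeneous of degree
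$l+1-2k\neq0$. Inserting the Euler field shows that it equals
$d(Q/U^2)$ for a homogeneous polynomial $Q$ of degree $l+1$. If $Q=0$,
then $c=Y=0$. Otherwise, put $z=1$ and regard $U$ and $Q$ as
polynomials in the independent variable $\bar z$. They satisfy
$$
Q'U-2QU'=cU .
$$
Since $U/x$ is real, the degree $d$ of $U$ satisfies
$2d\geq k+1>\deg Q$. So the left hand side has degree exactly
$\deg Q+d-1$, whence $c\neq0$ and $\deg Q=1$. As $QU'/U$ is a
polynomial, every root of $U$ is a root of $Q$. So $-1$ is the only
root, and $U$ is a multiple of $z^{k-d}x^d$. Reality forces $d=k$.
Then $Q=\frac{2c}{1-2k}z^lx$, which gives $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We use the normalization from Proposition \ref{first}. Let $\I^j$
denote the functions and forms on $\barm$ which vanish to order $j$ at
each point of $K$. One of the following cases occurs:
\begin{itemize}
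\item[(I)] Every smooth function on $\Sigma$ which vanishes on $K$
does so to infinite order.
\item[(II)] $K$ is a single compact leaf, embedded in $\Sigma$.
\end{itemize}
Indeed, if (I) fails, some function vanishing on $K$ has non--zero
differential at a point of $K$. Near this point $K$ is a piece of a
leaf. The set of points with the latter property is open in $K$ and a
union of leaves, so it equals $K$.

Call a complex one--form $\zeta$ near $K$ \emph{adapted} if
$\zeta=\theta^0$ at the points of $K$ and the following holds. In case
(I), $d\zeta\in\I^\infty$ and $\Re\zeta=dx$ for a defining function
$x$. In case (II), $\zeta=dz$ for a function $z$ vanishing on $K$, and
we put $x=\Re z$. In case (II), adapted forms are obtained from a
tubular neighborhood. In case (I), we take $dx=r$ along $\Sigma$ and
let $\Im\zeta$ be the pullback of $\vt|_\Sigma$ along the flow of $R$.
This is adapted since $d(\vt|_\Sigma)$ vanishes on $K$ by
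\eqref{real}.

For $f\in\I^j$, let $[f]_j$ be its Taylor polynomial of degree $j$
along $K$. This is a homogeneous polynomial in $z,\bar z$ with
coefficients in $\mathcal C=C^\infty(\Sigma,\mathbb C)|_K$. In case
(I), $z$ is only a formal variable and $[f]_j$ is a multiple of $x^j$.
We use the same notation for horizontal forms, for which the
coefficients are forms on the leaves.

Given an adapted $\zeta$, let $\beta$ be the horizontal form
$-\zeta|_H$. Then $\zeta'=\zeta+\beta$ annihilates $H$, so
$$
\theta^0=f_0(\zeta'+\nu\bar\zeta')\quad\text{with $f_0=1$ and $\nu=0$
on $K$.}
$$
After a rescaling which is trivial on $K$, we may assume
$\theta^0\wedge\bar\theta^0=\zeta'\wedge\bar\zeta'$. Let $E,\bar E$ be
the frame of the span of $e_0,\bar e_0$ dual to $\zeta',\bar\zeta'$.
Put $\beta_z=d\beta(E,\cdot)|_H$ and
$\beta_{\bar z}=d\beta(\bar E,\cdot)|_H$. On leading Taylor
polynomials these operations act as $\partial_z$ and
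$\partial_{\bar z}$. Since $\bar e_0$ is proportional to
$\bar E-\nu E$, we get, modulo $\I^\infty$,
\begin{equation}\label{qkappa}
q=f_1\big(d_H\nu-\beta_{\bar z}+\nu\beta_z-\nu\overline{\beta_z}
+\nu^2\overline{\beta_{\bar z}}\big),\qquad \kappa=\Re\beta_z,
\end{equation}
where $f_1=1$ on $K$. Moreover $\lambda\in\I^{k-1}$, so \eqref{qk}
gives
\begin{equation}\label{dbeta}
(d\beta|_H)^{1,1}=-2i\lambda\om_H\mod\I^k,\qquad
[\lambda]_{k-1}=U_{\bar z}\neq0 .
\end{equation}

On $K$ we have $\beta_z=p=0$ and $\beta_{\bar z}=-q=0$, so
$\beta\in\I^2$. Consequently, exterior differentiation along $H$ acts
on leading Taylor polynomials by differentiating their coefficients
along the leaves. By \eqref{dbeta}, $\beta\notin\I^k$. So we can
choose an adapted $\zeta$ for which $\beta\in\I^l$ with $l$ maximal,
and $2\leq l\leq k-1$. (For $k=2$ this is already a contradiction.)
Put $b=[\beta]_l$. Then \eqref{dbeta} says that on the leaves
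\begin{equation}\label{db}
(db)^{1,1}=0\ \text{ if }l<k-1,\qquad
(db)^{1,1}=-2iU_{\bar z}\,\om_H\ \text{ if }l=k-1 .
\end{equation}

Let $W$ be the space of restrictions to $K$ of horizontal
$(1,0)$--forms, modulo $\partial\mathcal C$. Let $Y$ be the
$W$--valued polynomial determined by $(\bar b)^{1,0}$.

\smallskip
\textbf{Claim 1}: The class of $b^{1,0}$ is $cz^l$ for some $c\in W$,
and $U$, $c$ and $Y$ satisfy the assumptions of Lemma \ref{alg}.

Let $\Pi$ be a polynomial in $z,\bar z$ (in case (I), in $x$) with
constant coefficients. Then
$d_H\Pi=-\Pi_z\beta-\Pi_{\bar z}\bar\beta$. Suppose that $f\in\I^j$
and $\partial_Hf\in\I^{j'}$, where $1\leq j\leq j'\leq j+l-1$. If
$j<j'$, the coefficients of $[f]_j$ are annihilated by $\partial$, and
so are constant by (MP). Subtracting this polynomial and iterating, we
get $f=\Pi+f'$ with $\Pi\in\I^j$ as above and $f'\in\I^{j'}$.

By Theorem \ref{normal}, $q^{1,0}\in\I^k$. So by \eqref{qkappa} the
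decomposition applies to $\nu$ with $j=1$ and $j'=l-1$, and it gives
\begin{equation}\label{qlead}
[q]_{l-1}=d[\nu']_{l-1}-b_{\bar z}.
\end{equation}
Taking the $(1,0)$--part, we see that the class of $b^{1,0}$ does not
depend on $\bar z$. By \eqref{qk} and \eqref{qkappa}, we have
$d_Hu=-u\Re\beta_z$ modulo $\I^{2k}$. So the decomposition applies to
$u$ with $j=k$ and $j'=k+l-1$. It shows that $U$ has constant
coefficients and that
$$
U_zb+U_{\bar z}\bar b-\tfrac12U(b_z+\bar b_{\bar z})=d[u']_{k+l-1}.
$$
The left hand side is
$-\frac12U^3\big((b/U^2)_z+(\bar b/U^2)_{\bar z}\big)$. Passing to $W$
proves the claim.

\smallskip
\textbf{Claim 2}: $c=0$.

In case (I) this holds because $cz^l$ is a multiple of $x^l$. If $\N$
is tangential, then $[q]_{l-1}$ vanishes for $x=0$, and the conjugate
of \eqref{qlead} shows that $Y_z$ vanishes for $x=0$. By Lemma
\ref{alg}, $Y_z=-\frac{2k-2}{2k-1}\,l\,cz^{l-1}$ there, so again
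$c=0$.

It remains to treat case (II) for positive definite $g$. Suppose that
$c\neq0$, so that $U$ is a positive multiple of $x^k$. For small real
$t>0$, the sets $K_t=\{z=t\}$ are mutually isotopic compact
submanifolds of $M$. Since $d\om^n=0$, the integral $\int_{K_t}\om^n$
is independent of $t$. On $K_t$ we have $\zeta'=\beta$, and thus
$$
\om^n=u^{-n}\om_H^n+n\,u^{-n-1}\,\tfrac i2\beta\wedge\bar\beta\wedge\om_H^{n-1}.
$$
Therefore
$$
\int_{K_t}\om^n=t^{-kn}\big(A+O(t)\big)+t^{2l-k-kn}\big(B+O(t)\big).
$$
Here $A>0$, and $B$ is a positive multiple of
$\int_Ki\,b_1\wedge\bar b_1\wedge\om_H^{n-1}$, where $b_1$ is the
value of $b$ at $z=\bar z=1$. If $2l>k$, the expression is unbounded
as $t\to0$, a contradiction.

If $2l\leq k$, then $l<k-1$, so $(db_1)^{1,1}=0$. Also
$d\om_H^{n-1}=0$ on $K$ by \eqref{qk}. Hence the last integral does
not change if we add an exact form to $b_1$. Put
$\gamma=1-\frac{2l}{2k-1}\in(0,1)$. By Lemma \ref{alg},
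$(\bar b_1)^{1,0}+\gamma b_1^{1,0}=\partial\phi$ for a function
$\phi$. Solving $\bar\chi+\gamma\chi=\phi$, we get
$b_1-d\chi=\alpha-\gamma\bar\alpha$ for a $(1,0)$--form $\alpha$ in
the class $c\neq0$. The integral thus equals
$(1-\gamma^2)\int_Ki\,\alpha\wedge\bar\alpha\wedge\om_H^{n-1}>0$. So
$B>0$, and we reach the same contradiction. This proves Claim 2.

\smallskip
Now $c=0$ and $Y=0$, so $b=d\phi+\bar\partial\psi$ for homogeneous
polynomials $\phi,\psi$ of degree $l$ with coefficients in
$\mathcal C$. If $l=k-1$, then \eqref{db} provides a real
$f\in\mathcal C$ with $i\partial\bar\partial f=\om_H$. At a maximum and
a minimum of $f$, the form $\om_H$ would be negative and positive
definite, respectively, whereas its signature is constant on $\Sigma$.
If $l<k-1$, then \eqref{db} and (MP) show that $\psi$ has constant
coefficients, so $b=d\phi$. In case (I) we may take $\phi$ to be a
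multiple of $x^l$. In both cases there is thus a function
$\tilde\phi\in\I^l$ with $[\tilde\phi]_l=\phi$. Then
$\zeta+d\tilde\phi$ is adapted and its restriction to $H$ lies in
$\I^{l+1}$, contrary to the choice of $l$. Hence $Z=\emptyset$, and
Theorem \ref{Z} completes the proof.
\end{proof}

\section{Examples}\label{5}

All metrics in this section satisfy $d\om=0$, so they are almost
K\"ahler.

\subsection{Prescribing the CR function}\label{5.1}

\begin{prop}
Let $\Sigma$ be a non--degenerate partially integrable almost CR
manifold with a contact form $\vt$, and let $F=C+iC^*$ be a CR function
with $C$ nowhere zero. Then $\Sigma\times[0,1)$ carries a
c--projectively compact metric which induces this almost CR structure
and has $F$ as the function in Theorem \ref{asymp}.
\end{prop}
\begin{proof}
Let $\rho$ be the second coordinate. Take the given $J$ on the contact
distribution. On the span of $\partial_\rho$ and the Reeb field,
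define $J$ by $d^c\rho=(\vt-C^*d\rho)/C$. Then $\om=-d(\vt/\rho)$ is
closed, non--degenerate and of type $(1,1)$, and it equals
$-2\,d\Im(F\,\partial\log\rho)$.
\end{proof}

For instance, on the standard sphere this gives Riemannian examples
for which $S$ is not constant along the boundary.

\subsection{Prescribing the volume function}\label{5.2}

\begin{prop}\label{local}
Let $u(\rho,y)$ be real analytic near $0\in\mathbb R^2$, zero for
$\rho=0$ and positive for $\rho>0$. Then, for any signs $\ep_\alpha$,
there is a weakly c--projectively compact metric \eqref{form} with
volume function $u$ near the origin in
$[0,\infty)\times\mathbb R\times\mathbb C^n$.
\end{prop}
\begin{proof}
Put $\phi=\frac14\sum\ep_\alpha|w^\alpha|^2$, $\eta=d^c\phi$,
$\om_H=d\eta$ and $V=u_\rho\partial_y-u_y\partial_\rho$. We use the
minimal coupling form
$$
\om=\frac{d\rho\wedge dy}{u^2}+d\Big(\frac\eta u\Big)
=\frac{(d\rho+u_y\eta)\wedge(dy-u_\rho\eta)}{u^2}+\frac{\om_H}u .
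$$
The kernel $H$ of the first summand on the right is spanned by the
fields $e_\alpha=\partial_{w^\alpha}-i\phi_{w^\alpha}V$ and their
conjugates. By the Cauchy--Kovalevskaya theorem, there is a function
$G(t,\rho,y)$ with $G_t=iVG$ and $G|_{t=0}=\rho+iy$. Then
$z=G(\phi,\rho,y)$ satisfies $e_\alpha z=0$.

Let $\theta^0$ annihilate $H$ and be a multiple of $dz$ on the planes
$w=\text{const}$. Near the origin we can normalize it so that
$\frac i2\theta^0\wedge\bar\theta^0=(d\rho+u_y\eta)\wedge(dy-u_\rho\eta)$.
Together with $\theta^\alpha=dw^\alpha$, this defines $J$ and a metric
\eqref{form}. The bracket $[e_\alpha,\bar e_0]$ is tangent to these
planes and annihilates $z$. So $q^{1,0}=0$, and Theorem \ref{normal}
applies.
\end{proof}

For $u=\rho^k$ we have $z=\rho-\phi u_\rho+iy$, and $q$ is a smooth
multiple of $u_{\rho\rho}$. So for $k\geq3$ there are real analytic
Riemannian examples with tangential $\N$ and $Z=\partial M$. Thus
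compactness is needed in Theorem \ref{rigid}. For $u=\rho(\rho+y^2)$,
the set $Z$ is a single hypersurface. Hence, without tangentiality,
non--vanishing of $S$ on a dense subset of $\partial M$ does not imply
c--projective compactness.

\subsection{A compact Levi flat boundary in indefinite signature}\label{5.3}
Let $\Sigma$ be the mapping torus of a hyperbolic automorphism of
$T^2$ with positive eigenvalues. It has a coframe $dt,\alpha,\beta$
with $d\alpha=dt\wedge\alpha$ and $d\beta=-dt\wedge\beta$. On
$\Sigma\times(0,1)$ consider the following variant of the symplectic
forms of Geiges \cite{Gei} and Mitsumatsu \cite{Mit}:
$$
\om=d(\rho^{-3}\alpha+3\rho^{-2}\beta)
=\rho^{-4}\,r\wedge\vt-5\rho^{-2}dt\wedge\beta,
$$
where $r=\rho\,dt-3d\rho$ and $\vt=\alpha+2\rho\beta$. With
$\theta^0=r+i\vt$ and $\theta^1=\sqrt5(dt+i\beta)$, we obtain
\eqref{form} with $u=\rho^2$ and $\ep_1=-1$. From
$$
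dr=\tfrac13dt\wedge r,\qquad
d\vt=dt\wedge\vt+\tfrac23\beta\wedge r-\tfrac{10}3\rho\,dt\wedge\beta
$$
we read off that $q=-\frac13(dt-i\beta)$, which has type $(0,1)$. So
this metric is weakly c--projectively compact on $\Sigma\times[0,1)$
and of finite order, but $Z=\Sigma$. Thus Theorem \ref{rigid} fails if
neither definiteness nor tangentiality is assumed.

\subsection{A complete example of infinite order}\label{5.4}
We use the following result of Abakumov and Doubtsov \cite[Theorem
1.2]{AD}. Let $w:[0,1)\to(0,\infty)$ be continuous, non--decreasing and
unbounded, with $\log w(t)$ convex in $\log t$. Then there are
holomorphic functions $f_1,f_2$ on the unit disk $\mathbb D$ such that
$(|f_1(z)|+|f_2(z)|)/w(|z|)$ lies between two positive constants.

\begin{thm}\label{flatex}
Let $X$ be a compact Riemann surface of genus at least two, and let
$\barm=\overline{\mathbb D}\times X$. There is a complete Riemannian
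almost K\"ahler metric on $M$ whose almost c--projective structure
extends smoothly to $\barm$, but which is not c--projectively compact
near any boundary point. Along $\partial M$, the scalar curvature $S$
vanishes and $J$ agrees to infinite order with the product complex
structure.
\end{thm}
\begin{proof}
Put $\rho=1-|z|$ and choose a holomorphic map $f=(f_1,f_2)$ with $|f|$
comparable to $e^{1/\rho}$. Cauchy's estimates on disks of radius
$\rho^2/2$ give $|f^{(j)}|\leq C_j\rho^{-2j}|f|$. Let $\om_0$ be an
area form of total area one on $X$. Let $\gamma_1,\gamma_2$ be
holomorphic one--forms with
$\int_X\frac i2\gamma_j\wedge\bar\gamma_k=\delta_{jk}$, and let
$\Phi_{jk}$ be the solutions with mean value zero of
$dd^c\Phi_{jk}=\delta_{jk}\om_0-\frac i2\gamma_j\wedge\bar\gamma_k$.
For a constant $A\geq1$ put
$$
u=(A|f|)^{-2/3},\qquad \gamma=A\textstyle\sum_jf_j\gamma_j,\qquad
\Phi=u^2A^2\textstyle\sum_{j,k}f_j\bar f_k\Phi_{jk}.
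$$
The function $\Phi$ is real. Indicating derivatives along $X$ by a
subscript, we have
\begin{equation}\label{Phi}
d_Xd^c_X\Phi=u^{-1}\om_0-u^2\,\tfrac i2\gamma\wedge\bar\gamma .
\end{equation}
Consider the closed two--form
$$
\om=u^{-2}\,\tfrac i2dz\wedge d\bar z+\Re(dz\wedge\gamma)+d(d^c_X\Phi).
$$
With $\beta=iu^2(\bar\gamma+2d^c_X\Phi_{\bar z})$ and
$\zeta'=dz+\beta$, it takes the form
$$
\om=u^{-2}\,\tfrac i2\zeta'\wedge\bar\zeta'+u^{-1}\om_H,\qquad
\om_H=u\,d_Xd^c_X\Phi-u^{-1}\,\tfrac i2\beta\wedge\bar\beta .
$$

Say that a function or form has \emph{weight} $a$ if it and each of
its derivatives is bounded by $Cu^a\rho^{-N}$, where $C$ and $N$ may
depend on the derivative but not on $A$. Weights add under products.
Anything of positive weight is smooth on $\barm$, vanishes to infinite
order on $\partial M$, and tends to zero uniformly as $A\to\infty$. By
Cauchy's estimates, $u^a$ has weight $a$, while $\gamma$, $\Phi$ and
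$\beta$ have weights $-\frac32$, $-1$ and $\frac12$. By \eqref{Phi},
the terms containing $\gamma\wedge\bar\gamma$ cancel in $\om_H$, so
$\om_H-\om_0$ has weight $\frac12$. The function
$\nu=(2u^2\Phi_{\bar z})_{\bar z}$ has weight one. We fix $A$ so large
that $\om_H>0$ and $|\nu|<1$ on $\barm$.

Put $\theta^0=(1-|\nu|^2)^{-1/2}(\zeta'+\nu\bar\zeta')$. For a local
holomorphic coordinate $w$ on $X$, let $\theta^1$ be a multiple of
$dw$ with $\frac i2\theta^1\wedge\bar\theta^1=\om_H$. This defines a
smooth almost complex structure on $\barm$, which agrees with the
product structure to infinite order along $\partial M$. It also
defines a Riemannian metric \eqref{form} with fundamental form $\om$.
This metric is complete since $u\leq C\rho^2$.

The fields $e_1$ and $\bar e_0$ are smooth multiples of
$\partial_w-\beta(\partial_w)\partial_z-\bar\beta(\partial_w)\partial_{\bar z}$
and $\partial_{\bar z}-\nu\partial_z$. As in \eqref{qkappa}, $q(e_1)$
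is therefore a smooth multiple of
$$
\partial_w\nu-\partial_{\bar z}\big(\beta(\partial_w)\big)
+\text{terms of weight }\tfrac32 .
$$
Since $\beta(\partial_w)=\partial_w(2u^2\Phi_{\bar z})$, the first two
terms cancel. So $u^{-1}q^{1,0}$ is smooth, and $g$ is weakly
c--projectively compact by Theorem \ref{normal}. As $u$ vanishes to
infinite order on $\partial M$, we have $Z=\partial M$, and the
remaining claims follow from Theorem \ref{Z}.
\end{proof}

\end{document}
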